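\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xl}{\mathsf{X}_l}
\newcommand{\Uea}{\mathcal{U}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\oH}[1]{\overline{\mathrm{H}^{#1}}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Tw}{\mathrm{T}}
\newcommand{\hHol}{\widehat{\mathrm{Hol}}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Irr}{Irr}
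\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Mel}{Mel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{S}

\title[Relaxed modules for arbitrary twist and monodromy]{Relaxed highest weight modules on the Kashiwara flag scheme for arbitrary twist and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eicher introduced twisted $\sh{D}$-modules on the Kashiwara flag scheme of an affine Kac-Moody algebra by extending local systems from the intersection of a Schubert cell with its translate by a simple reflection. For a general cell he identified the global sections of the $*$-extension, assuming a regular antidominant integral twist and trivial monodromy. We determine the global sections of the $*$- and the $!$-extension for every cell, every complex twist, every monodromy and every symmetrizable Kac-Moody algebra. For the $*$-extension we find necessary and sufficient conditions for them to be an induced module or the dual of one. For the $!$-extension they are always induced, and we find the exact range in which the higher cohomology vanishes. The method applies to any parabolic subalgebra of finite type and any holonomic module on the flag variety of its Levi factor. At regular antidominant twists it gives an equivalence with a category of relaxed highest weight modules, as proposed by Eicher.
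\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Organization}

This article computes, for all values of the parameters, the global sections of the $\sh{D}$-modules by which Eicher \cite{Eic16} realizes relaxed highest weight modules. Throughout, $\fr{g}$ is a symmetrizable Kac-Moody algebra. The results and the layout are described in \S\ref{ssec:results}, and earlier work in \S\ref{ssec:related}.

\subsection{Relaxed highest weight representations}
Let $\fr{g}=\fr{u}^-\oplus\fr{l}\oplus\fr{u}$ be the decomposition given by a set $J$ of simple roots of finite type. An $\fr{l}$-module $N$, which need not have a highest weight, gives an induced $\fr{g}$-module $\Ind N$ and a coinduced $\fr{g}$-module $\Coind N$. For $\widehat{\fr{sl}}_2$ the induced modules include the relaxed Verma modules of \cite{FST98}. The case of a single simple root $J=\{i\}$ is that of \cite{Eic16}. The case where $\fr{l}$ is the degree zero part of an affine algebra is the one used for vertex algebras, see \cite{KR22}.

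\subsection{From geometry to representations}\label{ssec:results}
Let $X$ be the Kashiwara flag scheme and let $w=s_iv>v$ in the Weyl group. The intersection $X_w\cap s_iX_w\cong\Gm\times\mathbb{A}^{\ell(v)}$ carries a rank one local system with exponent $\mu\in\C$. Its $\lambda$-twisted direct images are denoted by $\sh{R}_{*w}(\lambda,\mu)$ and $\sh{R}_{!w}(\lambda,\mu)$. For $\fr{g}$ affine and $\lambda$ integral, \cite{Eic16} computes their cohomology when $w=s_i$. For general $w$, the main result \cite[Theorem 10.2]{Eic16} identifies $\oH{0}(X,\sh{R}_{*w}(\lambda,\mu))$ with the dual of an induced module, provided that $\lambda$ is regular antidominant and $\mu\in\Z$.

Our main result, Theorem \ref{Thm:main}, has no hypothesis on $\lambda\in\fr{h}^*$ or $\mu\in\C$. Write $\Inv(v)$ for the set of positive roots that $v$ makes negative. The theorem says the following.
\begin{enumerate}
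\item $\oH{0}(X,\sh{R}_{*w}(\lambda,\mu))$ is an explicit Mellin transform of a twisted Verma module.
\item It is the dual of an induced module \emph{if and only if} $2(\lambda+\rho,\gamma)\neq n(\gamma,\gamma)$ for all $n\geq1$ and all positive roots $\gamma\notin\Inv(w)$.
\item It is an induced module \emph{if and only if} $(\lambda+\rho)(\gamma^\vee)\notin\Z_{<0}$ for all $\gamma\in\Inv(v)$.
\item $\oH{0}(X,\sh{R}_{!w}(\lambda,\mu))$ is \emph{always} induced from an explicit $\fr{sl}_2$-module.
\item The higher cohomology of $\sh{R}_{!w}(\lambda,\mu)$ vanishes \emph{if and only if} $(\lambda+\rho)(\gamma^\vee)\notin\Z_{>0}$ for all $\gamma\in\Inv(v)$ when $\mu\notin\Z$, and for all $\gamma\in\Inv(w)$ when $\mu\in\Z$.
\end{enumerate}
We do not obtain a closed formula for the higher cohomology of $\sh{R}_{!w}(\lambda,\mu)$ when the condition in (5) fails on $\Inv(v)$. There we only reduce it to the highest weight case, by the exact sequence \eqref{eq:ses}.

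After the setup in \S\ref{sec:setup}, we define in \S\ref{sec:images} direct images for any $J$ and any holonomic module $\sh{N}$ on the flag variety of $\fr{l}$. In \S\ref{sec:functor} we express their cohomology through $\sh{N}$ and the cohomology attached to one Schubert cell. The case of $\PP^1$ is made explicit in \S\ref{sec:line}. This gives a recursion for Schubert cells, which we combine with a determinant computation in \S\ref{sec:cells}. In \S\ref{sec:ident} we deduce Theorem \ref{Thm:general}, for general $J$, and Theorem \ref{Thm:main}. In \S\ref{sec:equiv} we prove, for general $J$, the equivalence of categories suggested in \cite[\S1.3]{Eic16}.

\subsection{Related results}\label{ssec:related}
The framework and the highest weight case at negative level are due to Kashiwara and Tanisaki \cite{KT95}, \cite{KT96}. For integral twists the computations on $\PP^1$ are in \cite{Eic15}. In \cite{Eic20} Eicher refers to work in preparation on complex twists and quotes from it a cleanness criterion for $w=s_i$. For untwisted affine algebras, exactness of global sections at antidominant twists is in \cite[\S7.15]{BD}, and the Iwahori case of our equivalence is \cite[Theorem 5.5]{FG09}. We claim no novelty for exactness.

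Several ideas are borrowed. Proposition \ref{Prop:ss} is an instance of the compatibility of global sections with convolution \cite[\S7]{BD}, which we prove in the setting of \cite{KT95}. Twisted Verma modules go back to \cite{FF90} and twisting functors to \cite{Ark04}, see also \cite{Ara14}. In finite type, Andersen and Lauritzen \cite{AL03} identified them with local cohomology and proved a sum formula that parallels our determinants. Determinants for Wakimoto modules are in \cite{Fre92}, and for modules induced from dense $\fr{sl}_2$-modules in \cite{KM99}. The functors in \S\ref{sec:line} are variants of Mathieu's twisted localization \cite{Mat00} and Enright's completion \cite{Enr79}. Twisting functors are applied to relaxed Verma and Wakimoto modules in \cite{FK21}. The last step of \S\ref{sec:equiv} uses Beilinson's gluing argument \cite{Bei87}.

\subsection{Notation}
We work over $\C$. Unless stated otherwise, $\sh{D}$-modules are right modules and Lie algebras act on the left. We use the standard theory of holonomic modules \cite{HTT08} freely.
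\smallskip

\begin{tabular}{ll}
$f_\cdot$;\ $f_*,f_!$ & direct image of sheaves; direct images of $\sh{D}$-modules\\
$?$ & either of the symbols $*$ and $!$\\
$\Omega_S$ & top-degree forms on $S$\\
$\M(\eta)$, $\M_{\fr{l}}(\eta)$ & Verma modules of highest weight $\eta$ for $\fr{g}$ and $\fr{l}$\\
$V^\vee$ & the character-preserving dual of a weight module $V$\\
$V^{s_i}$ & the twist of $V$ by a lift $\dot s_i$ of $s_i$
\end{tabular}

\section{Setup}\label{sec:setup}

\subsection{Kac-Moody algebras and parabolic subalgebras}
Let $\fr{g}=\fr{n}^-\oplus\fr{h}\oplus\fr{n}$, with generators $e_i,h_i,f_i$, simple roots $\alpha_i$ ($i\in I$), roots $\Phi=\Phi^{>0}\sqcup\Phi^{<0}$, Weyl group $W$ and invariant form $(\cdot,\cdot)$. Put $w\cdot\lambda=w(\lambda+\rho)-\rho$ and
\[
F_{\gamma,n}(\lambda)=2(\lambda+\rho,\gamma)-n(\gamma,\gamma).
\]
Let $T$ be a torus with Lie algebra $\fr{h}$ whose character lattice $P$ contains the $\alpha_i$ and is integral on the $h_i$. If $s_iv>v$, then $\Inv(s_iv)=\Inv(v)\sqcup\{v^{-1}\alpha_i\}$.

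Fix $J\subseteq I$ with $W_J$ finite. Let $L\supseteq T$ be the reductive group with Lie algebra $\fr{l}$ and roots $\Phi_J$. Let $B_L=TU_L$ be its Borel subgroup and put $\fr{n}^-_L=\fr{n}^-\cap\fr{l}$. Let $U_J$ be the pro-unipotent group of $\fr{u}$, and ${}^JW=\{v\in W\mid v^{-1}\Phi_J^{>0}\subseteq\Phi^{>0}\}$.

Choose a cocharacter $d\in\fr{h}$ with $\alpha_j(d)=0$ for $j\in J$ and $\alpha_j(d)>0$ otherwise. The generalized eigenspace $V_a$ of $d$ in a module $V$ is its part of \emph{degree} $a$. If $V=\bigoplus_{n\geq0}V_{a-n}$ we say that $V$ has \emph{top} $V_a$. For an $\fr{l}$-module $N$ concentrated in one degree put
\[
\Ind N=\Uea\fr{g}\otimes_{\Uea(\fr{l}\oplus\fr{u})}N,\qquad
\Coind N=\bigoplus\nolimits_a\Hom_{\fr{l}\oplus\fr{u}^-}(\Uea\fr{g},N)_a .
\]
The words induced and coinduced always refer to these exact functors. If $N$ is a weight module with finite multiplicities, then $\Coind N=(\Ind N^\vee)^\vee$. A $\fr{g}$-module $V$ with top $N$ has canonical maps $\Ind N\to V\to\Coind N$. Let $\Irr N$ be the image of $\Ind N\to\Coind N$. For simple $N$, every proper submodule of $\Ind N$ maps to zero in $\Irr N$, and every nonzero submodule of $\Coind N$ contains $\Irr N$.

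For $v\in{}^JW$ and $\lambda\in\fr{h}^*$ we consider three conditions:
\begin{align}
&F_{\gamma,n}(\lambda)\neq0\ \text{ for all $n\geq1$ and all $\gamma\in\Phi^{>0}$ with $v\gamma\in\Phi^{>0}\setminus\Phi_J$},\tag{C}\label{C}\\
&(\lambda+\rho)(\gamma^\vee)\notin\Z_{<0}\ \text{ for all }\gamma\in\Inv(v),\tag{I}\label{I}\\
&(\lambda+\rho)(\gamma^\vee)\notin\Z_{>0}\ \text{ for all }\gamma\in\Inv(v).\tag{S}\label{S}
\end{align}

\subsection{Twisted $\sh{D}$-modules}
Let $q:\widetilde S\to S$ be a right $T$-torsor over a smooth variety. The vector fields $R_h$, $h\in\fr{h}$, of the action are central in $\widetilde{\sh{D}}_S=(q_\cdot\sh{D}_{\widetilde S})^T$. Let $\sh{D}_S(\lambda)$ be the quotient by the elements $R_h-\lambda(h)$. A $\widetilde{\sh{D}}_S$-module has \emph{twist} $\lambda$ if these elements act by zero, and \emph{generalized twist} $\lambda$ if they act nilpotently. Such modules are monodromic $\sh{D}$-modules on $\widetilde S$ \cite[\S2.5]{BB93}, which defines holonomicity and direct images. A section of the torsor identifies $\sh{D}_S(\lambda)$ with $\sh{D}_S$. For $\eta\in P$ let $\sh{O}_S(\eta)$ be the sheaf of functions on $\widetilde S$ on which $R_h=-\eta(h)$. Tensoring with it adds $\eta$ to the twist.

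\subsection{$\sh{D}$-modules on the Kashiwara flag scheme}
We follow \cite{Kas89}, \cite{KT95} and \cite{KT96}, see also \cite[\S2]{Eic16}. The scheme $X=G/B$ carries the $T$-torsor $\widetilde X=G/U$, and $L$ acts on both. Each $x\in\fr{g}$ defines a $T$-invariant vector field $\partial(x)$ on $\widetilde X$, and $g\partial(x)g^{-1}=\partial(\Ad(g)x)$ for $g\in L$. The open set $N(X_y)=yU^-B/B$ is the product of the group $U^-\cap yU^-y^{-1}$ and the Schubert cell $X_y$.

Let $y$ be maximal in $W_Jy$, so that $X^{\leq y}=\bigcup_{y'\leq y}N(X_{y'})$ is $L$-stable. Let $\fr{u}_l^-$ be the part of $\fr{u}^-$ of degree $\leq-l$, and $U_l^-$ its group. These groups are normalized by $L$ and are cofinal with the ones used in \cite{KT95}. For large $l$ the quotient $\Xl=U_l^-\backslash X^{\leq y}$ is a smooth $L$-variety with a $T$-torsor, and $\overline{X_y}$ is closed in it. (It is quasi-projective, because the extremal Pl\"ucker coordinates define an affine morphism to a projective space.) We always take $y$ and $l$ large enough.

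An object of $\Hol(\lambda)$ is a system $\sh{M}=(\sh{M}_l)$ of holonomic modules of twist $\lambda$ on the $\Xl$, supported on $\overline{X_y}$ and compatible with direct images. Allowing generalized twist $\lambda$ gives $\hHol(\lambda)$. For $x\in\fr{g}$ of degree $\leq m$, where $m\geq0$, the field $\partial(x)$ is a section of the transfer bimodule of $\mathsf{X}_{l+m}\to\Xl$. It defines a map of sheaves $\sh{M}_{l+m}\to\sh{M}_l$ on $\overline{X_y}$, namely $u\mapsto-u\otimes\partial(x)$. These maps make $\varprojlim_l\Ho^j(\Xl,\sh{M}_l)$ a $\fr{g}$-module. Let $\oH{j}(X,\sh{M})$ be the sum of its generalized $d$-eigenspaces.

\section{$\sh{D}$-module direct images from parabolic orbits}\label{sec:images}

From now on $v\in{}^JW$ and $\nu=v\cdot\lambda$.

\subsection{Definition of $\sh{P}_{?v}(\sh{N})$}
Let $Y=L/B_L$, with the torsor $L/U_L$, and let
\[
Z_v=U_JLvB/B=\bigsqcup\nolimits_{y\in W_J}X_{yv}\cong L\times^{B_L}X_v .
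\]
The map $\pi:Z_v\to Y$, $ugvB\mapsto gB_L$, is a bundle of affine spaces whose fibers are the $U_J$-orbits. It lifts to the torsors by $\widetilde\pi(ug\dot vU)=gU_L$, and under this lift the twist $v\lambda$ on $Y$ pulls back to the twist $\lambda$. Comparing weights at $vB$ gives $\Omega_{Z_v/Y}\cong\pi^*\sh{O}_Y(v\rho-\rho)$ equivariantly. So if $\sh{N}$ is holonomic on $Y$ of (generalized) twist $\nu$, then
\[
\pi^\circ\sh{N}=\pi^*\bigl(\sh{N}\otimes\sh{O}_Y(\rho-v\rho)\bigr)\otimes\Omega_{Z_v/Y}
\]
has (generalized) twist $\lambda$. As an $\sh{O}$-module with $\fr{l}$-action it is $\pi^*\sh{N}$.

The embedding $j_l:Z_v\to\Xl$ is affine. To see this, take a dominant $\omega\in P$ with stabilizer $W_J$, and a highest weight vector $u_\omega$ in the corresponding integrable module. For $g$ in the Kac-Moody group of \cite{Kum02}, let $\sigma(g)$ be the coefficient of weight $v^{-1}\omega$ in $g^{-1}u_\omega$. If $gB\in Z_y$ with $y\leq v$, the lowest weight in $g^{-1}u_\omega$ is $y^{-1}\omega\geq v^{-1}\omega$, with equality only for $y=v$. So $\sigma$ is a $U_J$-invariant and $T$-semi-invariant regular function on the torsor over $\overline{Z_v}$, and it is nonzero exactly over $Z_v$.

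\begin{Def}
Put $\sh{P}_{?v}(\sh{N})=(j_{l?}\pi^\circ\sh{N})_l$. This is exact in $\sh{N}$. Let $\sh{P}_{!*v}(\sh{N})$ be the image of $\sh{P}_{!v}(\sh{N})\to\sh{P}_{*v}(\sh{N})$.
\end{Def}

Let $\hHol_J(\lambda)\subseteq\hHol(\lambda)$ consist of the $U_J$-equivariant objects. The group $U_J$ acts on the torsor over $\overline{X_y}$ through a finite dimensional unipotent quotient. Hence $\hHol_J(\lambda)$ is a Serre subcategory, and the equivariant modules on $Z_v$ are the $\pi^\circ\sh{N}$. The simple objects are the $\sh{P}_{!*v}(\sh{N})$ with $\sh{N}$ simple. We call $v$ the \emph{label} of such an object.

\subsection{Examples}\label{ssec:examples}
Let $\sh{S}_{?v}$ be the $?$-direct image of $\Omega_{X_v}$ with twist $\lambda$. These are the modules $\sh{B}_v(\lambda)$ and $\sh{M}_v(\lambda)$ of \cite{KT95}. If $\delta$ is the skyscraper at the base point of $Y$, then $\sh{P}_{?v}(\delta)=\sh{S}_{?v}$. We abbreviate
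\[
H^q_{?v}=\oH{q}(X,\sh{S}_{?v}).
\]
Let $J=\{i\}$ and $w=s_iv$. The section $z\mapsto e^{zf_i}$ gives a coordinate on $Y=\PP^1$ and trivializes the torsor for $z\neq\infty$. Let $\sh{A}_?(\nu)$ be the $?$-extension, with twist $\nu$, of $\Omega$ from $\PP^1\setminus\{0\}$. Let $\sh{N}_?(\nu,\mu)$ be the $?$-extension of $z^\mu\C[z^{\pm1}]\,dz$ from $\Gm$. The preimages of these two open sets under $\pi$ are $X_w$ and $X_w\cap s_iX_w$. Smooth base change gives
\begin{equation}\label{eq:examples}
\sh{P}_{?v}(\sh{A}_?(\nu))=\sh{S}_{?w},\qquad \sh{P}_{?v}(\sh{N}_?(\nu,\mu))=\sh{R}_{?w}(\lambda,\mu).
\end{equation}
For $\lambda\in P$ the last module is that of \cite[Definition 4.1]{Eic16}. For other $\lambda$ we take \eqref{eq:examples} as its definition.

\subsection{The top of the cohomology}

\begin{Prop}\label{Prop:top}\noindent
\begin{enumerate}
\item For $\sh{N}$ of generalized twist $\nu$, the module $\oH{j}(X,\sh{P}_{*v}(\sh{N}))$ has top $\Ho^j(Y,\sh{N})$, in degree $\nu(d)$.
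\item For $\sh{M}\in\hHol_J(\lambda)$, the element $d$ acts locally finitely on $\Ho^j(\Xl,\sh{M}_l)$, and in each degree the inverse system is eventually constant. Hence the $\oH{j}$ have long exact sequences on $\hHol_J(\lambda)$.
\item $H^q_{*v}=0$ for $q>0$. The module $H^0_{*v}$ has the character of $\M(\nu)$ and is free over $\Uea(\fr{n}^-\cap v\fr{n}^-)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Filter the restriction of $\sh{P}_{*v}(\sh{N})_l$ to $Z_v$ by the order of normal derivatives. The associated graded sheaf is $\pi^*\sh{N}\otimes\Sym\sh{T}_l$, where $\sh{T}_l$ is the normal bundle. Since $j_l$ and $\pi$ are affine, the cohomology of $\sh{P}_{*v}(\sh{N})_l$ is that of a filtered sheaf of $\fr{l}$-modules on $Y$ with associated graded $\sh{N}\otimes\pi_\cdot\Sym\sh{T}_l$. On $\sh{N}$ the element $d$ acts as $R_d$, so with generalized eigenvalue $\nu(d)$. The second factor is the equivariant bundle with fiber
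\[
\sh{O}(X_v)\otimes\Sym\bigl((\fr{u}^-\cap v\fr{n}^-)/\fr{u}^-_l\bigr).
\]
This fiber has degrees $\leq0$ and is $\C$ in degree $0$. In each degree it is finite dimensional and eventually independent of $l$. This proves (1), and (2) for $\sh{P}_{*v}(\sh{N})$.

If two terms of a short exact sequence satisfy (2), so does the third. If $Z_v$ is open in a closed union of orbits that supports $\sh{M}$, there is a map $\sh{M}\to\sh{P}_{*v}(\sh{N})$ whose kernel and cokernel are supported on the remaining orbits. So (2) follows by induction.

For $J=\varnothing$ the variety $Y$ is a point, and the computation above gives the vanishing and the character in (3). The product decomposition of $N(X_v)$ gives $H^0_{*v}=\Uea(\fr{n}^-\cap v\fr{n}^-)\otimes\Omega(X_v)$, whence the freeness.
\end{proof}

The modules of \S\ref{ssec:examples} are weakly $T$-equivariant, and $\fr{h}$ acts locally finitely on their cohomology at each level $l$. By (2), their $\oH{j}$ is the sum of the generalized $\fr{h}$-weight spaces of the inverse limit. So it does not depend on $J$, and it agrees with the definition in \cite{KT95} and \cite{Eic16}. Note also that $H^0_{?1}=\M(\lambda)$ by (3).

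\section{The functor $\sh{N}*(\cdot)$}\label{sec:functor}

In this section $\sh{N}$ is holonomic of twist $\nu$.

\subsection{Definition}
Call an $\fr{l}$-module $V$ \emph{admissible} if the action of $\fr{b}_L$ on $V\otimes\C_{-\nu}$ integrates to $B_L$. Give $\sh{O}_L\otimes V$ the flat connection $\nabla_y=R_y+y$, where $R_y$ is the left invariant vector field of $y\in\fr{l}$. The sections with $\nabla_y\varphi=\nu(y)\varphi$ for all $y\in\fr{b}_L$ form a left $\sh{D}_Y(\nu)$-module $\sh{K}(V)$. As an $\sh{O}_Y$-module it is the $L$-equivariant sheaf with fiber $V\otimes\C_{-\nu}$. So $\sh{K}$ is exact and faithful. The formula
\begin{equation}\label{eq:action}
(x\varphi)(g)=(\Ad(g^{-1})x)\,\varphi(g)
\end{equation}
defines an action of $\fr{l}$ commuting with $\nabla$, and an action of $\fr{g}$ if $V$ is a $\fr{g}$-module. Put
\[
\sh{N}*V=\mathrm{R}\Gamma\bigl(Y,\sh{N}\otimes^{\mathrm{L}}_{\sh{D}_Y(\nu)}\sh{K}(V)\bigr).
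\]
If $\sh{N}$ is a $*$-direct image from an affine open set $O$, and $D=\Gamma(O,\sh{D}_Y(\nu))$, then
\begin{equation}\label{eq:affine}
\Ho^0(\sh{N}*V)=\sh{N}(O)\otimes_D\sh{K}(V)(O).
\end{equation}

\begin{Lemma}\label{Lemma:K}
Let $\eta\in\nu+P$. Then $\sh{K}(\M_{\fr{l}}(\eta))\cong\sh{D}_Y(\nu)\otimes_{\sh{O}}\sh{O}_Y(\eta-\nu)$. With $N^p=\Ho^p(Y,\sh{N}\otimes\sh{O}_Y(\eta-\nu))$ we have
\[
\Ho^p(\sh{N}*\M_{\fr{l}}(\eta))\cong N^p,\quad
\Ho^p(\sh{N}*\M(\eta))\cong\Ind N^p,\quad
\Ho^p(\sh{N}*\Coind\M_{\fr{l}}(\eta))\cong\Coind N^p .
\]
\end{Lemma}

\begin{proof}
Replacing $\nu$ by $\eta$ in the definition of $\sh{K}$ tensors it with $\sh{O}_Y(\nu-\eta)$, so we may assume $\eta=\nu$. The highest weight vector is a constant section $\varphi_0$ of $\sh{K}(\M_{\fr{l}}(\nu))$. On $L$ we have $\partial(x)=-R_{\Ad(g^{-1})x}$, so $x\varphi_0=-\partial(x)\varphi_0$ for $x\in\fr{l}$. Thus $Q\mapsto Q\varphi_0$ is an $L$-equivariant map $\sh{D}_Y(\nu)\to\sh{K}(\M_{\fr{l}}(\nu))$ that takes right multiplication by $-\partial(x)$ to the action of $x$. The fibers at the base point are free over $\Uea\fr{n}_L^-$ on $1$ and $\varphi_0$. So the map is an isomorphism.

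The canonical maps $\Ind\sh{K}(V)\to\sh{K}(\Ind V)$ and $\sh{K}(\Coind V)\to\Coind\sh{K}(V)$ are linear over $\sh{D}_Y(\nu)$ and $\fr{g}$, and they are $L$-equivariant. They are bijective on the fiber at the base point, hence bijective. In each degree, $\Ind$ and $\Coind$ are tensor products with finite dimensional spaces. So they commute with $\sh{N}\otimes(\cdot)$ and with cohomology.
\end{proof}

\subsection{Relation to $\oH{j}(X,\sh{P}_{?v}(\sh{N}))$}

\begin{Prop}\label{Prop:ss}
The modules $H^q_{?v}$ are admissible, and there is a bounded spectral sequence of $\fr{g}$-modules
\[
E_2^{pq}=\Ho^p(\sh{N}*H^q_{?v})\ \Longrightarrow\ \oH{p+q}(X,\sh{P}_{?v}(\sh{N})).
\]
It is natural in $\sh{N}$ and compatible with the canonical maps from $!$ to $*$.
\end{Prop}

\begin{proof}
\emph{1. The kernel.} Let $p_1,p_2$ be the projections of $Y\times\Xl$, and let $\iota=(\pi,j_l)$. Put
\[
\sh{Q}_l=p_1^*\Omega_Y^{-1}\otimes\iota_?\bigl(\Omega_{Z_v}\otimes\pi^*\sh{O}_Y(\rho-v\rho)\bigr),
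\]
where the direct image has twist $(-\nu,\lambda)$. This is a left $\sh{D}_Y(\nu)$-module and a right $\sh{D}_{\Xl}(\lambda)$-module. The automorphism $\theta(g,x)=(g,gx)$ of $L\times\Xl$ maps $L\times X_v$ onto the preimage of $\iota(Z_v)$. At the point $(g,uvB)$, with $u\in U\cap vU^-v^{-1}$, the two torsors have the sections $gU_L$ and $gu\dot vU$. These correspond under $\widetilde\pi$. Hence the pullback of $\sh{Q}_l$ to $L\times\Xl$ is
\begin{equation}\label{eq:kernel}
\theta_*(\sh{O}_L\boxtimes\sh{S}_{?v,l}).
\end{equation}

\emph{2. Direct image to $\Xl$.} Use local sections of $L\to Y$. By \eqref{eq:kernel}, $\sh{Q}_l$ is flat over $\sh{O}_Y$, and locally over $Y$ an automorphism takes $p_1^*\sh{N}\otimes_{\sh{O}}\sh{Q}_l$ to $\sh{N}\boxtimes\sh{S}_{?v,l}$. External products commute with both direct images. So $p_1^*\sh{N}\otimes_{\sh{O}}\sh{Q}_l$ is the $?$-extension of its restriction to $\iota(Z_v)$, that is, it equals $\iota_?\pi^\circ\sh{N}$. As $p_2$ is proper,
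\[
\sh{P}_{?v}(\sh{N})_l=p_{2*}\iota_?\pi^\circ\sh{N}
=\mathrm{R}p_{2\cdot}\bigl(p_1^{-1}\sh{N}\otimes^{\mathrm{L}}_{p_1^{-1}\sh{D}_Y(\nu)}\sh{Q}_l\bigr).
\]
The projection formula now gives
\begin{equation}\label{eq:projection}
\mathrm{R}\Gamma(\Xl,\sh{P}_{?v}(\sh{N})_l)=\mathrm{R}\Gamma\bigl(Y,\sh{N}\otimes^{\mathrm{L}}_{\sh{D}_Y(\nu)}\mathrm{R}p_{1\cdot}\sh{Q}_l\bigr).
\end{equation}
The transition maps and the maps $u\mapsto-u\otimes\partial(x)$, $x\in\fr{g}$, involve only the second factor. They define $\sh{D}_Y(\nu)$-linear maps $\sh{Q}_{l+m}\to\sh{Q}_l$, and \eqref{eq:projection} is compatible with them.

\emph{3. Direct image to $Y$.} Let $V_l=\Ho^q(\Xl,\sh{S}_{?v,l})$. By \eqref{eq:kernel} and flat base change, the pullback of $\mathrm{R}^qp_{1\cdot}\sh{Q}_l$ to $L$ is $\sh{O}_L\otimes V_l$. Under $\theta$ the field $R_y$ pulls back to $R_y+\partial(y)$, and $\partial(x)$ pulls back to $\partial(\Ad(g^{-1})x)$. So the connection is $\nabla$ and the action is \eqref{eq:action}. A left $\sh{D}_Y(\nu)$-module is recovered from its pullback as the sections on which $\fr{b}_L$ acts by $\nu$, and these sections generate the pullback. Hence $V_l$ is admissible and $\mathrm{R}^qp_{1\cdot}\sh{Q}_l=\sh{K}(V_l)$.

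We obtain spectral sequences with $E_2^{pq}=\Ho^p(\sh{N}*V_l)$, compatible with all the maps above. Since $L$ fixes $d$, the degrees in $E_2$ come from those in $V_l$. By Proposition \ref{Prop:top}(2) the spectral sequences are eventually constant in each degree. The sum of the stable values is the required spectral sequence. Each step is natural in $\sh{N}$ and compatible with $\iota_!\to\iota_*$.
\end{proof}

\section{The case of $\PP^1$}\label{sec:line}

In this section $J=\{i\}$, and we drop the index from $e_i,h_i,f_i,s_i$. For a $\fr{g}$-module $V$ and $\mu\in\C$ define the \emph{Mellin transform}
\[
\Mel_\mu V=z^\mu V[z^{\pm1}]\big/(\partial_z+f)\,z^\mu V[z^{\pm1}],\qquad x\in\fr{g}\text{ acting by }e^{-z\ad f}(x).
\]
For $\mu\notin\Z$, the map $z^{a-1}m\mapsto\Gamma(a)(-f)^{-a}m$ identifies it with the twisted localization $f^{-\mu}V[f^{-1}]$. In the same way $V[z]/(\partial_z+f)V[z]$ is the cokernel of $V\to V[f^{-1}]$. Its twist by $\dot s$ is Arkhipov's functor $\Tw_iV$. The same definitions apply to $\fr{l}$-modules.

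\begin{Lemma}\label{Lemma:line}
Let $V$ be admissible.
\begin{enumerate}
\item $\Ho^0(\sh{N}_*(\nu,\mu)*V)\cong\Mel_\mu V$ and $\Ho^0(\sh{A}_*(\nu)*V)\cong\Tw_iV$.
\item If $\sh{N}$ is $\sh{N}_!(\nu,\mu)$ or $\sh{A}_!(\nu)$, then $\Ho^p(\sh{N}*V)=0$ for $p\neq0,1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Along the section $e^{zf}$ the module $\sh{K}(V)$ is $V[z]$, with connection $\partial_z+f$ and action $e^{-z\ad f}(x)$. Now apply \eqref{eq:affine}. For $\sh{A}_*$ use the section $\dot se^{zf}$.

(2) The case $p>1$ is clear. For $p<0$, direct limits and long exact sequences reduce us to a simple highest weight $\fr{l}$-module $V$. If it is a Verma module, use Lemma \ref{Lemma:K}. Otherwise it is finite dimensional and $\sh{K}(V)$ is a vector bundle. Then $\sh{N}\otimes_{\sh{O}}\sh{K}(V)$ is the $!$-extension of an untwisted holonomic module on an affine curve. The complex $\sh{N}*V$ is the $!$-direct image of that module to a point. For an affine morphism this has no cohomology in negative degrees.
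\end{proof}

For $\sh{N}$ as in (2), the functor $\Ho^0(\sh{N}*\cdot)$ is thus left exact, and Proposition \ref{Prop:ss} gives exact sequences
\begin{equation}\label{eq:ses}
0\to\Ho^1(\sh{N}*H^{j-1}_{!v})\to\oH{j}(X,\sh{P}_{!v}(\sh{N}))\to\Ho^0(\sh{N}*H^j_{!v})\to0 .
\end{equation}

\begin{Def}\label{Def:E}
Let $\eta\in\fr{h}^*$ and $n=(\eta+\rho)(h)$. Let $E(\eta,\mu)$ be the $\fr{l}$-module with basis $u_a$, $a\in\mu+\Z$, where $u_a$ has weight $\eta+a\alpha_i$ and
\[
e\,u_a=(a+n)\,u_{a+1},\qquad f\,u_a=(1-a)\,u_{a-1}.
\]
Call $(\eta,\mu)$ \emph{exceptional} if $n\in\Z_{>0}$ and $\mu\in\Z$. Put
\[
E_!(\eta,\mu)=\begin{cases}\M_{\fr{l}}(\eta)\oplus\M_{\fr{l}}(\eta)^s&\text{if $(\eta,\mu)$ is exceptional,}\\ E(\eta,\mu)^\vee&\text{otherwise,}\end{cases}
\qquad
s\star\eta=\begin{cases}\eta&\text{if }n\in\Z_{>0},\\ s\cdot\eta&\text{otherwise.}\end{cases}
\]
\end{Def}

\begin{Lemma}\label{Lemma:sl2}
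Write $\Ho^p$ for $\Ho^p(\PP^1,\cdot)$.
\begin{enumerate}
\item $\Ho^0\sh{N}_*(\eta,\mu)=E(\eta,\mu)$ and $\Ho^0\sh{A}_*(\eta)=\M_{\fr{l}}(s\cdot\eta)^\vee$.
\item $\Ho^0\sh{N}_!(\eta,\mu)=E_!(\eta,\mu)$ and $\Ho^0\sh{A}_!(\eta)=\M_{\fr{l}}(s\star\eta)$.
\item If $(\eta,\mu)$ is exceptional, $\Ho^1\sh{N}_!(\eta,\mu)$ is the simple module of highest weight $\eta$. Otherwise it is zero. Moreover $\Ho^1\sh{A}_!(\eta)\cong\Ho^1\sh{N}_!(\eta,0)$.
\item For $n\notin\Z_{>0}$, the map $\Ho^0\sh{A}_!(\eta)\to\Ho^0\sh{A}_*(\eta)$ is nonzero if and only if $n\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Apply Lemmas \ref{Lemma:K} and \ref{Lemma:line}(1) to $\M_{\fr{l}}(\eta)$, with highest weight vector $m$. Put $u_a=z^{a-1}m$ and use $e^{-z\ad f}(e)=e+zh-z^2f$. This gives $E(\eta,\mu)$. For $\sh{A}_*$ it gives the $\dot s$-twist of the span of $u_1,u_2,\dots$, which is $\M_{\fr{l}}(s\cdot\eta)^\vee$. This proves (1). For the rest we distinguish three cases.

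Let $n\notin\Z_{\geq0}$. Then $\Ho^1=0$ and $\Ho^0$ is an equivalence \cite{BB81}. The $!$- and $*$-extensions have the same constituents: the minimal extension, and a skyscraper at each boundary point with trivial monodromy. The minimal extension is the only simple quotient of the first and the only simple submodule of the second. A module with one dimensional weight spaces and given weights and Casimir eigenvalue is determined by which of $e$ and $f$ vanish between adjacent weights. So the global sections of the two extensions are dual, and the map between them is nonzero.

Let $n\in\Z_{\geq0}$ and $\mu\notin\Z$. Then both monodromies are nontrivial, $\sh{N}_!=\sh{N}_*$, and $E(\eta,\mu)$ is simple and self-dual.

Let $n\in\Z_{\geq0}$ and $\mu\in\Z$. Then $\sh{A}_!$ and $\sh{N}_!$ map onto a line bundle of degree $-n-1$, with kernels $\delta_0$ and $\delta_0\oplus\delta_\infty$. The skyscrapers have sections $\M_{\fr{l}}(\eta)$ and $\M_{\fr{l}}(\eta)^s$. The line bundle has $\Ho^0=0$, and its $\Ho^1$ is simple of dimension $n$, or zero if $n=0$. The map in (4) factors through its $\Ho^0$. Finally, for $n=0$ we have $s\cdot\eta=\eta$ and $E(\eta,0)^\vee=\M_{\fr{l}}(\eta)\oplus\M_{\fr{l}}(\eta)^s$.
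\end{proof}

\section{The $\fr{g}$-modules $H^q_{?v}$}\label{sec:cells}

Let $J$ be arbitrary again. For a reduced expression $v=s_{i_1}\cdots s_{i_k}$ put
\[
\Tw_v=\Tw_{i_1}\cdots\Tw_{i_k},\qquad v\star\lambda=s_{i_1}\star(\cdots\star(s_{i_k}\star\lambda)).
\]
By the next two propositions, $\Tw_v\M(\lambda)$ and $v\star\lambda$ do not depend on the expression. The modules $H^q_{?v}$ do not depend on $J$. So in an inductive step from $v$ to $s_iv>v$ we may use the set $\{i\}$ and \eqref{eq:examples}.

\subsection{Case $?=*$}
By Proposition \ref{Prop:top}(1) the top of $H^0_{*v}$ is $\M_{\fr{l}}(\nu)$. So there are canonical maps
\[
\M(\nu)\xrightarrow{\ \phi\ }H^0_{*v}\xrightarrow{\ \psi\ }\Coind\M_{\fr{l}}(\nu)\xrightarrow{\ \kappa\ }\M(\nu)^\vee ,
\]
where $\kappa$ is coinduced from $\M_{\fr{l}}(\nu)\to\M_{\fr{l}}(\nu)^\vee$. All four modules have the same character.

\begin{Prop}\label{Prop:star}
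We have $H^0_{*v}\cong\Tw_v\M(\lambda)$. The map $\phi$ is bijective if and only if \eqref{I} holds. The map $\psi$ is bijective if and only if \eqref{C} holds.
\end{Prop}

\begin{proof}
\emph{1. Recursion.} If $s_iv>v$, Propositions \ref{Prop:top}(3) and \ref{Prop:ss} give $H^0_{*s_iv}=\Ho^0(\sh{A}_*(\nu)*H^0_{*v})$. The first claim follows from Lemma \ref{Lemma:line}(1). If $H^0_{*v}\cong\M(\nu)$, Lemmas \ref{Lemma:K} and \ref{Lemma:sl2} give $H^0_{*s_iv}\cong\Ind(\M_{\fr{l}}(s_i\cdot\nu)^\vee)$, with $\fr{l}$ taken for $\{i\}$. This is a Verma module unless $(\nu+\rho)(h_i)\in\Z_{<0}$. By induction, \eqref{I} implies that $\phi$ is bijective.

\emph{2. Dependence on $\lambda$.} Trivialize the torsor over $N(X_v)$ by the $vU^-v^{-1}$-orbit of $\dot vU$. This identifies the spaces $H^0_{*v}$ for all $\lambda$, and it matches their subspaces of weight $\nu-\eta$ for each fixed $\eta$. In this trivialization $\partial(x)$ is a vector field on the base plus a combination of the $R_h$ with function coefficients. The second summand vanishes for $x\in v\fr{n}^-$. So every $x\in\fr{g}$ acts by an operator of degree $\leq1$ in $\lambda$, and of degree $0$ if $x\in v\fr{n}^-$. In particular the identification of the top with $\Uea\fr{n}_L^-$ does not depend on $\lambda$. Fix $\eta$ and use PBW bases. The determinants of $\phi,\psi,\kappa$ in weight $\nu-\eta$ are then polynomials in $\nu$.

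\emph{3. Determinants.} Let $K$ be the Kostant partition function. For $\Psi\subseteq\Phi^{>0}$ put
\[
\Delta(\Psi)=\prod_{\beta\in\Psi}\prod_{n\geq1}F_{\beta,n}(\nu)^{\mult(\beta)K(\eta-n\beta)} .
\]
Write $\doteq$ for equality up to a nonzero constant. The Kac-Kazhdan formula \cite[Theorem 1]{KK79} for the map $\M(\nu)\to\M(\nu)^\vee$ says that $\det(\kappa\psi\phi)\doteq\Delta(\Phi^{>0})$. The same formula for $\fr{l}$ gives $\det\kappa\doteq\Delta(\Phi_J^{>0})$, because $K$ is the convolution of the partition functions of $\fr{l}$ and $\fr{u}$.

Let $\Psi_-=\Phi^{>0}\cap v\Phi^{<0}=-v\Inv(v)$ and $\Psi_+=\Phi^{>0}\cap v\Phi^{>0}$. Condition \eqref{I} says that $F_{\beta,n}(\nu)\neq0$ for all $\beta\in\Psi_-$ and $n\geq1$. The polynomial $\det\phi$ divides $\Delta(\Phi^{>0})$, so it is a product of linear factors. By step 1, each of them is proportional to some $F_{\beta,n}$ with $\beta\in\Psi_-$. Such a $\beta$ is real, so it is not proportional to any other positive root. Therefore $\det\phi$ divides $\Delta(\Psi_-)$, and $\Delta(\Psi_+)$ divides $\det(\kappa\psi)$.

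The rows of the matrix of $\kappa\psi$ are indexed by the PBW monomials $u\in\Uea\fr{n}$ of weight $\eta$. The row of $u$ records the action of $u$ on $H^0_{*v}$. By step 2, its degree is at most the number of factors of $u$ with root in $\Psi_+$. A given basis vector of root $\beta$ occurs $\sum_{n\geq1}K(\eta-n\beta)$ times in all these monomials together. So $\deg\det(\kappa\psi)\leq\deg\Delta(\Psi_+)$. We conclude that
\[
\det\phi\doteq\Delta(\Psi_-),\qquad\det\psi\doteq\Delta(\Psi_+\setminus\Phi_J).
\]
Each $F_{\beta,n}$ occurs for $\eta=n\beta$, and $F_{v\gamma,n}(\nu)=F_{\gamma,n}(\lambda)$. Both criteria follow.
\end{proof}

\subsection{Case $?=!$}
Call $\lambda$ \emph{$v$-regular} if $(\lambda+\rho)(\gamma^\vee)\neq0$ for all $\gamma\in\Inv(v)$.

\begin{Prop}\label{Prop:shriek}\noindent
\begin{enumerate}
\item $H^0_{!v}\cong\M(v\star\lambda)$ and $\sum_q(-1)^q\ch H^q_{!v}=\ch\M(\nu)$.
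\item If \eqref{S} holds, then $v\star\lambda=\nu$ and $H^q_{!v}=0$ for $q>0$. In this case $H^0_{!v}\to H^0_{*v}$ is nonzero if and only if $\lambda$ is $v$-regular.
\item If \eqref{S} fails, then $(v\star\lambda-\nu)(d)\in\Z_{>0}$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) We pass from $v$ to $s_iv>v$, using the set $\{i\}$. Lemmas \ref{Lemma:K} and \ref{Lemma:sl2} give
\begin{equation}\label{eq:completion}
\Ho^0(\sh{A}_!(\eta')*\M(\eta))\cong\M(s_i\star\eta)\qquad\text{whenever }\eta-\eta'\in P .
\end{equation}
With \eqref{eq:ses} this proves the first claim.

Each $H^q_{!v}$ has finite length over $\fr{l}$ in each degree. Indeed, this holds for all $H^0_{*y}$ because of their characters, and it extends to $\hHol_\varnothing(\lambda)$ by the induction in Proposition \ref{Prop:top}(2). The class of an admissible $\fr{l}$-module of finite length in the Grothendieck group is determined by its character. So the character identity for $v$, Proposition \ref{Prop:ss} and Lemma \ref{Lemma:K} give
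\begin{equation}\label{eq:euler}
\sum\nolimits_j(-1)^j\ch\oH{j}(X,\sh{P}_{!v}(\sh{N}))=\sum\nolimits_p(-1)^p\ch\Ind\Ho^p(\PP^1,\sh{N})
\end{equation}
for $\sh{N}=\sh{A}_!(\nu)$ and for $\sh{N}=\sh{N}_!(\nu,\mu)$. In the first case the right side is $\ch\M(s_i\cdot\nu)$ by Lemma \ref{Lemma:sl2}. This completes the induction.

(2) The first assertion follows by the same induction from \eqref{eq:ses} and Lemmas \ref{Lemma:K} and \ref{Lemma:sl2}(3). The canonical map for $s_iv$ is the composite
\[
\Ho^0(\sh{A}_!*H^0_{!v})\to\Ho^0(\sh{A}_!*H^0_{*v})\to\Ho^0(\sh{A}_**H^0_{*v}).
\]
It vanishes if the map for $v$ does. Otherwise the map for $v$ is a nonzero multiple of $\phi$, and the first arrow is bijective on tops. On tops the second arrow is the map of Lemma \ref{Lemma:sl2}(4). The source is generated by its top, so the claim follows.

(3) Factor the reduced expression as $v=v_1s_jv_2$, with $v_2$ as short as possible such that $\eta=v_2\cdot\lambda$ satisfies $n=(\eta+\rho)(h_j)\in\Z_{>0}$. Then $v\star\lambda=v_1\star\eta$. By \eqref{eq:completion} and left exactness, an embedding $\M(\eta_1)\subseteq\M(\eta_2)$ gives embeddings
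\[
\M(s_i\cdot\eta_1)\subseteq\M(s_i\star\eta_1)\subseteq\M(s_i\star\eta_2).
\]
Hence $\M(v_1\cdot\eta)\subseteq\M(v\star\lambda)$. Now $v_1\cdot\eta=\nu+n\,v_1\alpha_j$. The root $v_1\alpha_j$ lies in $\Phi^{>0}\cap v\Phi^{<0}$, so not in $\Phi_J$. It therefore has positive degree.
\end{proof}

\section{Identification of the cohomology as $\fr{g}$-module}\label{sec:ident}

\subsection{Case of arbitrary $J$ and $\sh{N}$}

\begin{Thm}\label{Thm:general}
Let $\lambda\in\fr{h}^*$ and $v\in{}^JW$. Let $\sh{N}$ be holonomic on $Y$ of twist $v\cdot\lambda$, and put $N^j=\Ho^j(Y,\sh{N})$.
\begin{enumerate}
\item $\oH{j}(X,\sh{P}_{*v}(\sh{N}))\cong\Ho^j(\sh{N}*\Tw_v\M(\lambda))$. This is $\Coind N^j$ if \eqref{C} holds, and $\Ind N^j$ if \eqref{I} holds.
\item Let $\sh{N}\neq0$ be a $*$-direct image from an affine open set. If $\oH{0}(X,\sh{P}_{*v}(\sh{N}))$ is coinduced, then \eqref{C} holds. If it is induced, then \eqref{I} holds.
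\item If \eqref{S} holds, then $\oH{j}(X,\sh{P}_{!v}(\sh{N}))\cong\Ind N^j$. The canonical map to $\oH{j}(X,\sh{P}_{*v}(\sh{N}))$ is then bijective on tops if $\lambda$ is $v$-regular, and zero otherwise.
\end{enumerate}
\end{Thm}

\begin{proof}
In (1) and (3) the spectral sequence of Proposition \ref{Prop:ss} has only the row $q=0$. Both statements follow from Lemma \ref{Lemma:K} and Propositions \ref{Prop:star} and \ref{Prop:shriek}(2).

(2) The maps $\Ho^0(\sh{N}*\phi)$ and $\Ho^0(\sh{N}*\psi)$ are bijective on tops, and $N^0\neq0$. So they are the canonical maps $\Ind N^0\to\oH{0}(X,\sh{P}_{*v}(\sh{N}))\to\Coind N^0$. The first is bijective if the middle term is induced, and the second if it is coinduced.

Suppose that \eqref{I} or \eqref{C} fails, and let $\chi:V\to V'$ be $\phi$ or $\psi$ accordingly. Then $\chi$ is not injective, by Proposition \ref{Prop:star} and the equality of characters. We show that $\Ho^0(\sh{N}*\chi)$ is not injective either. Use the notation of \eqref{eq:affine}. There is an element $b\neq0$ of $\sh{K}(\ker\chi)(O)$.

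By Proposition \ref{Prop:top}(3), each $V_a$ is free of finite rank over $\Uea\fr{n}_L^-$, so it has a Verma flag over $\fr{l}$. By Lemma \ref{Lemma:K}, $\sh{K}(V)(O)$ is a projective $D$-module. Hence there is a $D$-linear map $c:\sh{K}(V)(O)\to D$ with $c(b)\neq0$. The ring $D$ is simple, so $\sh{N}(O)$ is a faithful module, and $m\,c(b)\neq0$ for some $m\in\sh{N}(O)$. Then $m\otimes b$ is a nonzero element of the kernel of $\Ho^0(\sh{N}*\chi)$.
\end{proof}

\subsection{Case $\sh{R}_{?w}(\lambda,\mu)$}
Let $J=\{i\}$. The modules $E$ and $E_!$ are those of Definition \ref{Def:E}.

\begin{Thm}\label{Thm:main}
Let $w=s_iv>v$, $\lambda\in\fr{h}^*$ and $\mu\in\C$. Put $\nu=v\cdot\lambda$ and $H=\oH{0}(X,\sh{R}_{*w}(\lambda,\mu))$.
\begin{enumerate}
\item $H\cong\Mel_\mu\Tw_v\M(\lambda)$, and $\sh{R}_{*w}(\lambda,\mu)$ has no higher cohomology.
\item $H$ is the dual of an induced module if and only if $2(\lambda+\rho,\gamma)\neq n(\gamma,\gamma)$ for all $n\geq1$ and $\gamma\in\Phi^{>0}\setminus\Inv(w)$. In that case $H\cong\Coind E(\nu,\mu)$.
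\item $H$ is induced if and only if \eqref{I} holds. In that case $H\cong\Ind E(\nu,\mu)$.
\item $\oH{0}(X,\sh{R}_{!w}(\lambda,\mu))\cong\Ind E_!(v\star\lambda,\mu)$.
\item The higher cohomology of $\sh{R}_{!w}(\lambda,\mu)$ vanishes if and only if \eqref{S} holds and $(\nu,\mu)$ is not exceptional. If \eqref{S} holds and $(\nu,\mu)$ is exceptional, then $\oH{1}$ is the parabolic Verma module $\M(\nu)/\M(s_i\cdot\nu)$ and $\oH{j}=0$ for $j\geq2$.
\end{enumerate}
\end{Thm}

\begin{proof}
Recall \eqref{eq:examples}. The vanishing in (1) holds because $X_w\cap s_iX_w$ is affine. The rest of (1)--(3) follows from Theorem \ref{Thm:general}(1),(2) and Lemmas \ref{Lemma:line}(1) and \ref{Lemma:sl2}(1). For (2), note that a positive root $\gamma$ satisfies $v\gamma\in\Phi^{>0}\setminus\{\alpha_i\}$ exactly when $w\gamma>0$.

By \eqref{eq:ses} and Proposition \ref{Prop:shriek}(1), the left side of (4) is $\Ho^0(\sh{N}_!(\nu,\mu)*\M(v\star\lambda))$. We have $\sh{N}_!(\nu,\mu)\otimes\sh{O}_Y(\eta-\nu)=\sh{N}_!(\eta,\mu)$ for $\eta\in\nu+P$. So (4) follows from Lemmas \ref{Lemma:K} and \ref{Lemma:sl2}(2).

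If \eqref{S} holds, (5) follows from Theorem \ref{Thm:general}(3) and Lemma \ref{Lemma:sl2}(3). Suppose that \eqref{S} fails. By (4), $\oH{0}$ is nonzero in degree $(v\star\lambda)(d)$. By Proposition \ref{Prop:shriek}(3), the right side of \eqref{eq:euler} vanishes in this degree. So some $\oH{j}$ with $j$ odd is nonzero.
\end{proof}

\begin{Rem}
Let $\fr{g}$ be affine and $(\lambda+\rho)(h_j)\in\Z_{<0}$ for all $j$. Then $(\lambda+\rho,\gamma)<0\leq(\gamma,\gamma)$ for all $\gamma>0$, so the condition in (2) holds. For $\mu\in\Z$ the module $\Ind(E(\nu,\mu)^\vee)$ is Eicher's $\mathrm{R}(w\cdot\lambda,=)$, and we recover \cite[Theorem 10.2]{Eic16}. The condition also holds for $y\cdot\lambda$ whenever $\Inv(y^{-1})\subseteq\Inv(w)$, so antidominance is not necessary.

Outside finite and affine type, the inequalities on simple roots are not sufficient. Take the rank two Cartan matrix with off-diagonal entries $-3$. The imaginary root $\gamma=\alpha_1+\alpha_2$ has $(\gamma,\gamma)=-2$. It violates the condition for every $w$ and every such $\lambda$, with $n=-(\lambda+\rho,\gamma)$.
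\end{Rem}

\section{The category $\hHol_J(\lambda)$}\label{sec:equiv}

Call $\lambda$ \emph{antidominant} if $F_{\gamma,n}(\lambda)\neq0$ for all $\gamma>0$ and $n\geq1$. By \cite{KK79} this means that $\M(\lambda)$ is simple. Call $\lambda$ \emph{regular} if its stabilizer under the dot action is trivial. Write $\Gamma=\oH{0}(X,\cdot)$.

If $\lambda$ is antidominant, then \eqref{C} and \eqref{S} hold for all $v\in{}^JW$, and $\nu$ is antidominant for $\fr{l}$. We use the Beilinson-Bernstein theorem in the following form (\cite{BB81}, \cite[\S3]{BB93}). Modules on $Y$ of generalized twist $\nu$ have no higher cohomology. If $\nu$ is also regular for $\fr{l}$, then $\Ho^0(Y,\cdot)$ is an equivalence from the coherent ones to the finitely generated $\fr{l}$-modules with the generalized central character of $\M_{\fr{l}}(\nu)$. We call such an $\fr{l}$-module holonomic if it corresponds to a holonomic module.

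\begin{Lemma}\label{Lemma:exact}
Let $\lambda$ be antidominant. Then $\oH{j}=0$ on $\hHol_J(\lambda)$ for $j>0$. For $\sh{N}$ of twist $\nu$, the module $\Gamma\sh{P}_{!*v}(\sh{N})$ is $\Irr\Ho^0(Y,\sh{N})$ if $\lambda$ is $v$-regular, and zero otherwise.
\end{Lemma}

\begin{proof}
We prove the vanishing for simple objects by induction on the label. By Theorem \ref{Thm:general}(3), $\sh{P}_{!v}(\sh{N})$ has no higher cohomology. Nor does the kernel of $\sh{P}_{!v}(\sh{N})\to\sh{P}_{!*v}(\sh{N})$, whose constituents have smaller labels. The long exact sequence gives the vanishing for $\sh{P}_{!*v}(\sh{N})$. So $\Gamma$ is exact and preserves images. The second claim now follows from Theorem \ref{Thm:general}(1),(3).
\end{proof}

\begin{Def}
For regular antidominant $\lambda$, let $\sh{C}_J(\lambda)$ be the category of all $\fr{g}$-modules of finite length whose constituents have the form $\Irr N$. Here $N$ is a simple holonomic $\fr{l}$-module with the central character of $\M_{\fr{l}}(v\cdot\lambda)$ for some $v\in{}^JW$.
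\end{Def}

\begin{Rem}
For $|J|=1$ every simple $N$ is holonomic. For any $J$, a simple weight module $N$ with finite multiplicities is holonomic. Indeed, homogeneous $T$-invariant polynomials of positive degree act nilpotently on $\mathrm{gr}\,N$. By the Hilbert-Mumford criterion, the associated variety of $N$ lies in the union of the $W_J$-translates of $\fr{n}\cap\fr{l}$. The preimage of this union in $T^*Y$ consists of conormal bundles of translated Schubert cells.
\end{Rem}

\begin{Thm}\label{Thm:equiv}
If $\lambda$ is regular antidominant, then $\Gamma:\hHol_J(\lambda)\to\sh{C}_J(\lambda)$ is an equivalence. It takes $\sh{P}_{!v}(\sh{N})$, $\sh{P}_{!*v}(\sh{N})$ and $\sh{P}_{*v}(\sh{N})$ to $\Ind N$, $\Irr N$ and $\Coind N$, where $N=\Ho^0(Y,\sh{N})$.
\end{Thm}

\begin{proof}
\emph{1. Standard objects.} Let $\sh{N}$ have generalized twist $\nu$. By Proposition \ref{Prop:top}(1) the top of $\Gamma\sh{P}_{*v}(\sh{N})$ is $N$. We claim that $\Gamma\sh{P}_{!v}(\sh{N})\to\Gamma\sh{P}_{*v}(\sh{N})$ is bijective on tops, and that the canonical maps $\Ind N\to\Gamma\sh{P}_{!v}(\sh{N})$ and $\Gamma\sh{P}_{*v}(\sh{N})\to\Coind N$ are bijective. For simple $\sh{N}$ this is Theorem \ref{Thm:general}. The general case follows because all functors involved are exact. This proves the second statement. By regularity, the central character of $N$ determines $v$. So $\Gamma$ is a bijection on isomorphism classes of simple objects. On both sides these have only scalar endomorphisms.

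\emph{2. Extensions.} Let $0\to\sh{P}_{!*v'}(\sh{N}')\to\sh{M}\to\sh{P}_{!*v}(\sh{N})\to0$ be a nonsplit extension of simple objects. We show that $\Gamma\sh{M}$ does not split. If $v\not\leq v'$, adjunction gives a map $\sh{P}_{!v}(\sh{N})\to\sh{M}$, which is onto because the extension is nonsplit. Then $\Gamma\sh{M}$ is a quotient of $\Ind N$, so it is indecomposable. If $v'\not\leq v$, then dually $\Gamma\sh{M}$ embeds in $\Coind N'$. If $v=v'$, then $\sh{M}=\sh{P}_{!*v}(\sh{N}'')$ for a nonsplit extension $\sh{N}''$, and already the top of $\Gamma\sh{M}$ does not split.

By the five lemma and induction on lengths, $\Gamma$ is bijective on $\Hom$ and injective on $\Ext^1$ for all pairs of objects. In particular every simple submodule of $\Gamma\sh{M}$ comes from a simple subobject of $\sh{M}$. By induction on length, the essential image of $\Gamma$ is closed under subquotients.

\emph{3. Maximal extensions.} Apply Beilinson's construction \cite{Bei87} to $\pi^\circ\sh{N}$ and the function $\sigma$ of \S\ref{sec:images}. Let $\sh{F}=\pi^\circ\sh{N}\otimes\sigma^t\,\C[t]/(t^k)$ with $k$ large, and let $\Xi$ be the cokernel of $t$ times the canonical map $j_{l!}\sh{F}\to j_{l*}\sh{F}$. Beilinson shows that the canonical map for $\pi^\circ\sh{N}$ factors as
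\[
\sh{P}_{!v}(\sh{N})\hookrightarrow\Xi\twoheadrightarrow\sh{P}_{*v}(\sh{N}).
\]
Since $\sigma$ is $U_J$-invariant and $T$-semi-invariant, $\sh{F}$ is equivariant and has generalized twist $\lambda$. So $\Xi\in\hHol_J(\lambda)$. Each constituent of $\Xi/\sh{P}_{!v}(\sh{N})$ has label $<v$ and occurs in $j_{l*}\sh{F}$. Thus it occurs in $\sh{P}_{*v}(\sh{N}'')/\sh{P}_{!*v}(\sh{N}'')$ for some simple $\sh{N}''$. By step 1 its global sections have degrees in $\nu(d)-\Z_{>0}$. So $\Gamma\Xi$ has top $N$.

\emph{4. Essential surjectivity.} Fix a finite subset $\Sigma\subseteq{}^JW$ that is closed downwards in the Bruhat order. Let $V\neq0$ in $\sh{C}_J(\lambda)$ have all its labels in $\Sigma$. Passing to a direct summand, we may assume that its degrees lie in one coset of $\Z$. Its highest degree $a$ lies in the finite set $\{(v\cdot\lambda)(d)\mid v\in\Sigma\}$, and we use induction on $a$.

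The top $N=V_a$ is a direct sum of holonomic $\fr{l}$-modules $N_v$, $v\in\Sigma$, according to generalized central characters. Apply step 3 to each summand. This gives a module $V'$ in the essential image, with labels in $\Sigma$ and top $N$, and maps $\Ind N\hookrightarrow V'\twoheadrightarrow\Coind N$ that are the identity on tops. Put
\[
V''=V'\times_{\Coind N}V,\qquad V'''=V''/\Ind N,
\]
where $\Ind N$ maps diagonally. Then $V'''$ has labels in $\Sigma$ and degrees in $a-\Z_{>0}$. By induction it lies in the essential image. The map $V''\to V'\oplus V'''$ is injective because $\Ind N\to V'$ is. The map $V''\to V$ is surjective because $V'\to\Coind N$ is. So $V$ is a subquotient of $V'\oplus V'''$, and step 2 finishes the proof.
\end{proof}

For $J=\{i\}$ the group $TU_J$ is $B\cap s_iBs_i^{-1}$. The next statement is therefore the equivalence proposed in \cite[\S1.3]{Eic16}, in the monodromic form referred to there.

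\begin{Cor}
Under Theorem \ref{Thm:equiv}, the $TU_J$-equivariant objects correspond to the modules in $\sh{C}_J(\lambda)$ on which $\fr{h}$ acts semisimply with weights in $P$.
\end{Cor}

\begin{proof}
An object $\sh{M}$ is $T$-equivariant exactly when $\fr{h}$ acts in this way on its sections over $T$-stable affine open sets. In that case it acts so on $\Gamma\sh{M}$. Conversely, suppose that it acts so on $\Gamma\sh{M}$. For each constituent $\sh{P}_{!*v}(\sh{N})$ of $\sh{M}$, the module $\Ho^0(Y,\sh{N})$ is then $T$-integrable. Hence $\sh{N}$ and the constituent are $T$-equivariant. So $\fr{h}$ acts locally finitely on the sections of $\sh{M}$, with generalized weights in $P$. Since $\ad\fr{h}$ is semisimple on differential operators, the nilpotent parts of this action are endomorphisms of $\sh{M}$. They are killed by the faithful functor $\Gamma$, so they vanish.
\end{proof}

\begin{Rem}
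Both hypotheses on $\lambda$ are necessary for $\Gamma$ to be an equivalence onto a Serre subcategory of $\fr{g}$-modules. The simple object $\sh{S}_{!1}$ has sections $\M(\lambda)$, so $\lambda$ must be antidominant. If then $y\cdot\lambda=\lambda$, Proposition \ref{Prop:shriek} gives $\Gamma\sh{S}_{!y}\cong\Gamma\sh{S}_{!1}$, which forces $y=1$.
\end{Rem}

\end{document}
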